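\documentclass[10pt]{article}
\usepackage[letterpaper,hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}

\title{On Counting the Spanning Trees of a Planar Graph\\ with Non-Backtracking Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a planar graph with $n$ vertices has fewer than $5.168^n$ spanning trees. The bound drops to $3.375^n$ if all faces have length at least four, and to $2.688^n$ if all faces have length at least five. This implies the theorem of Buchin and Schulz, whose computer-assisted proof gives the bases $5.28515$, $3.41619$ and $2.71567$. All three bounds come from one determinant identity for the non-backtracking random walk on the dual graph, and every step can be checked by hand. As a consequence, 3d polytopes can be realized on an integer grid of size $O(140.4^n)$.
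\end{abstract}

\section{Introduction}

By Kirchhoff's matrix tree theorem, the number $t(G)$ of spanning trees of a graph $G$ is a minor of its Laplacian matrix. Upper bounds on $t(G)$ therefore control the denominators that arise when a Laplacian system is solved. For planar graphs this is used to realize 3d polytopes with small integer coordinates~\cite{rrs}. The size of the coordinates depends on whether the smallest face is a triangle, a quadrilateral or a pentagon, which leads to three extremal problems.

Let $T(n)$ be the maximum of $t(G)$ over all simple planar graphs with $n$ vertices. Let $T_4(n)$ be the maximum over the 3-connected ones without triangles, and $T_5(n)$ the maximum if quadrilaterals are excluded as well. As in~\cite{bs}, we speak of the \emph{general problem} for $T(n)$ and of the \emph{restricted problems} for $T_4(n)$ and $T_5(n)$.

Rib\'o and Rote~\cite{ribo,rote} showed that the growth rate of $T(n)$ lies between $5.029$ and $16/3$. For the upper bound they passed to the cubic dual of a triangulation and used McKay's bound for regular graphs~\cite{mckay}. Buchin and Schulz~\cite[Theorem~1]{bs} then proved
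\begin{equation}\label{eq:bs}
T(n)=O(5.28515^n),\qquad T_4(n)=O(3.41619^n),\qquad T_5(n)=O(2.71567^n).
\end{equation}
They let every vertex choose a random outgoing edge and bound the probability that no short cycle appears. A correlation inequality and a charging scheme turn this into four linear programs with infinitely many variables. The dual solutions are verified by analytic estimates combined with a computer search.

Shorter arguments are known for parts of the problem. Stoimenow~\cite{stoimenow} showed that a planar graph with $m$ edges has $O(1.8393^m)$ spanning trees. Since $m\le 2n$ in the absence of triangles, this gives $T_4(n)=O(3.384^n)$, but it does not reach the other two bounds in~\eqref{eq:bs}. Ma, Sheffer, Ta\c{s}k{\i}n and Wu~\cite[Lemma~3.1]{mstw} analyze the 2-cycles of the outgoing edge approach by hand; for a triangulation their estimate has base $6e^{-1/12}\approx 5.52$. We are not aware of an earlier computer-free proof of the first or the third bound in~\eqref{eq:bs}.

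Our tool is the determinant formula of Ihara and Bass~\cite{ihara,bass} for non-backtracking walks. Its connection with spanning trees is well known~\cite{northshield}, and weighted versions were given by Watanabe and Fukumizu~\cite{wf} and by Kempton~\cite{kempton}, among others. Lemma~\ref{lem:identity} below amounts to a special case of the weighted formula combined with the matrix tree theorem, and we prove it by the usual method. The passage to the dual is taken from Rib\'o and Rote, and the observation that short cycles reduce the number of spanning trees of a regular graph goes back to McKay. What we add is the application to the three planar problems, through a form of the identity in which unequal face lengths do no harm.

\paragraph{Overview.}
In Section~\ref{sec:walk} we express a weighted count of spanning trees as a product over the vertices times a determinant. The determinant is at most $1$, and every cycle of the walk improves this estimate. In Section~\ref{sec:dual} we apply both facts to the dual graph. There the conditions on the faces become conditions on the minimum degree, which bound all weights at once. The restricted problems need no cycles, and the general problem needs only the facial cycles of the dual. Apart from linear algebra and the matrix tree theorem, the proof uses only textbook facts on planar graphs.

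\paragraph{Results.}
We prove $T(n)<5.168^n$, $T_4(n)<3.375^n$ and $T_5(n)<2.688^n$ for all $n$ (Theorem~\ref{thm:main}), which improves each bound in~\eqref{eq:bs}. The last two bounds do not require 3-connectivity, and short cycles that are not faces may be present. In Section~\ref{sec:further} we deduce that the grid size $O(147.7^n)$ of~\cite{bs} for 3d polytopes can be lowered to $O(140.4^n)$.

\section{Non-backtracking walk approach}\label{sec:walk}

Let $H=(V,E)$ be a connected graph in which every vertex $v$ has degree $d_v\ge 3$. Parallel edges and loops are allowed, and a loop counts twice in the degree. We fix a root $r\in V$ and put $V'=V\setminus\{r\}$. Every edge gives two opposite \emph{arcs} $a$ and $\bar a$, so $d_v$ arcs enter $v$ and $d_v$ arcs leave $v$.

Consider the random walk that never reverses its last step and stops when it enters the root. Its transition matrix $B$ is indexed by the arcs:
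\[
B_{ab}=\begin{cases}
1/(d_v-1) & \text{if $a$ enters a vertex $v\in V'$, $b$ leaves $v$, and $b\ne\bar a$,}\\
0 & \text{otherwise.}
\end{cases}
\]
Every row of $B$ sums to $1$ or to $0$.

\subsection{A weighted count of the spanning trees}

Put $p_v=1/d_v$ for $v\in V'$, and $p_r=0$. For an edge $e=uv$ and a real number $x\ge2$ we define
\[
q_e=1-p_u-p_v>0,\qquad h(x)=x\Big(1-\frac1x\Big)^{x-1}.
\]

\begin{lemma}\label{lem:identity}
With $T$ ranging over the spanning trees of $H$,
\[
\sum_{T}\ \prod_{e\notin T}q_e=\det(I-B)\prod_{v\in V'}h(d_v).
\]
\end{lemma}

\begin{proof}
For vectors $x$ indexed by the arcs and $y$ indexed by $V'$, with the convention $y_r=0$, define linear maps $K$, $S$, $R$ by
\[
(Kx)_a=(1-p_v)x_a+p_vx_{\bar a},\qquad (Sy)_a=y_v,\qquad (Rx)_u=p_u\sum_{b\text{ leaves }u}x_b .
\]
Here $v$ is the vertex that $a$ enters, and $u\in V'$. Multiplying each row $a$ of $I-B$ by $1-p_v$ gives the matrix $K-SR$, because $(1-p_v)/(d_v-1)=p_v$ for $v\in V'$.

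The matrix $K$ is block diagonal with one $2\times2$ block for each edge $e=uv$. This block has determinant $(1-p_u)(1-p_v)-p_up_v=q_e$. So $K$ is invertible, and the rule $\det(I-XY)=\det(I-YX)$ gives
\begin{equation}\label{eq:det}
\det(I-B)\prod_{v\in V'}(1-p_v)^{d_v}=\det(K-SR)=\det(I-RK^{-1}S)\prod_{e\in E}q_e .
\end{equation}
Inverting the block of $e$, we find for its arc $a\colon u\to v$ that
\[
(K^{-1}Sy)_a=\frac{(1-p_u)y_v-p_vy_u}{q_e}=y_u-(1-p_u)\,\frac{y_u-y_v}{q_e}.
\]
The map $R$ averages this over the arcs that leave $u$. Hence
\[
(y-RK^{-1}Sy)_u=p_u(1-p_u)\sum_{a\colon u\to v}\frac{y_u-y_v}{q_e}=p_u(1-p_u)\,(Ly)_u ,
\]
where $L$ is the Laplacian matrix of $H$ with edge weights $1/q_e$, with the row and column of $r$ removed. The weighted matrix tree theorem states that $\det L=\sum_T\prod_{e\in T}1/q_e$. Thus the right-hand side of~\eqref{eq:det} equals
\[
\prod_{v\in V'}p_v(1-p_v)\cdot\sum_T\ \prod_{e\notin T}q_e .
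\]
The lemma follows since $(1-p_v)^{d_v}/(p_v(1-p_v))=h(d_v)$.
\end{proof}

\subsection{Bounding the determinant by cycles}

The \emph{weight} of a sequence of arcs $(a_1,\dots,a_k)$ is $B_{a_1a_2}B_{a_2a_3}\cdots B_{a_ka_1}$. A \emph{cycle of $B$} is a sequence of distinct arcs with positive weight, considered up to cyclic shifts. The next lemma is a truncated form of the standard product expansion of $\det(I-B)$.

\begin{lemma}\label{lem:cycles}
If $w_1,\dots,w_s$ are the weights of $s\ge0$ different cycles of $B$, then
\[
\det(I-B)\le\prod_{i=1}^s(1-w_i).
\]
In particular, $\det(I-B)\le1$.
\end{lemma}

\begin{proof}
The matrix $B$ is non-negative with row sums at most $1$, so its eigenvalues have modulus at most $1$. For $0<z<1$ we therefore have
\[
\det(I-zB)=\exp\Big(-\sum_{k\ge1}\frac{z^k}{k}\tr B^k\Big).
\]
The trace of $B^k$ is the total weight of all sequences of $k$ arcs. Let the $i$-th cycle have length $\ell_i$. Running through it $j$ times, from any of its starting points, gives $\ell_i$ sequences of length $j\ell_i$ and weight $w_i^j$. No sequence is obtained twice in this way. Discarding all other sequences yields
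\[
\det(I-zB)\le\exp\Big(-\sum_{i=1}^s\sum_{j\ge1}\frac{(z^{\ell_i}w_i)^j}{j}\Big)=\prod_{i=1}^s(1-z^{\ell_i}w_i).
\]
Now let $z\to1$.
\end{proof}

\section{Passing to the dual graph}\label{sec:dual}

Let $G$ be a connected plane graph with $n$ vertices whose faces all have length at least $g\ge3$. We take for $H$ the dual of $G$, rooted at any face. The degrees $d_v$ are then the face lengths of $G$. Define
\[
\beta_g=\frac{g}{g-2}\,h(g)^{2/(g-2)} .
\]
From $h(3)=4/3$, $h(4)=27/16$, $h(5)=256/125$ and $\sqrt[3]{2}<1.26$ we get
\[
\beta_3=\frac{16}{3},\qquad \beta_4=\frac{27}{8}=3.375,\qquad \beta_5=\frac{32\sqrt[3]{2}}{15}<2.688 .
\]

\begin{lemma}\label{lem:dual}
We have $t(G)\le\beta_g^{\,n-1}\det(I-B)$.
\end{lemma}

\begin{proof}
We estimate both sides of Lemma~\ref{lem:identity}. By planar duality, the complements of the spanning trees of $H$ are exactly the spanning trees of $G$. So the left-hand side has $t(G)$ terms, each a product of $n-1$ factors $q_e\ge1-2/g$. This gives
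\begin{equation}\label{eq:left}
t(G)\Big(\frac{g-2}{g}\Big)^{n-1}\le\det(I-B)\prod_{v\in V'}h(d_v),
\end{equation}
and in particular the determinant is positive.

The function $\log h(x)=(x-1)\log(x-1)-(x-2)\log x$ vanishes at $x=2$. It is concave for $x\ge2$, as its second derivative is $(2-x)/(x^2(x-1))$. Hence $(\log h(x))/(x-2)$ is non-increasing, and $d_v\ge g$ implies
\[
h(d_v)\le h(g)^{(d_v-2)/(g-2)} .
\]
By Euler's formula, $\sum_{v\in V'}(d_v-2)\le2|E|-2|V|=2n-4$, and by Bernoulli's inequality, $h(g)\ge1$. So the product in~\eqref{eq:left} is at most $h(g)^{2(n-1)/(g-2)}$, which proves the lemma.
\end{proof}

It remains to insert the estimates of Lemma~\ref{lem:cycles}.

\begin{theorem}\label{thm:main}
Every simple planar graph $G$ with $n\ge1$ vertices satisfies $t(G)<5.168^n$. If $G$ has a plane embedding whose faces all have length at least $4$, then $t(G)<3.375^n$. If they all have length at least $5$, then $t(G)<2.688^n$. In particular, the three bounds in~\eqref{eq:bs} hold.
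\end{theorem}

\begin{proof}
We may assume that $G$ is connected. The second and third claims follow from Lemma~\ref{lem:dual} with $g=4$ and $g=5$, because $\det(I-B)\le1$. They cover the restricted problems, since the faces of a 3-connected plane graph are bounded by cycles.

The first claim is trivial for $n\le3$. Let $n\ge4$. Adding edges does not decrease $t(G)$, so we may assume that $G$ is a triangulation. Then $H$ is cubic, and all non-zero entries of $B$ equal $1/2$. Let $k_1,\dots,k_{n-3}$ be the degrees of the vertices of $G$ that are not on the root face. The degrees of $G$ are at least $3$ and sum to $6n-12$. Hence the $k_i$ sum to at most $6n-21$, and their average is less than $6$.

The faces around the $i$-th of these vertices form a cycle of length $k_i$ in $H$ that avoids the root. Its two orientations are cycles of $B$ of weight $2^{-k_i}$, and these $2(n-3)$ cycles are different. By Lemma~\ref{lem:cycles} and Jensen's inequality for the concave increasing function $\log(1-2^{-x})$,
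\[
\det(I-B)\le\prod_{i=1}^{n-3}\big(1-2^{-k_i}\big)^2\le\Big(\frac{63}{64}\Big)^{2(n-3)} .
\]
Lemma~\ref{lem:dual} with $g=3$ now gives
\[
t(G)\le\Big(\frac{16}{3}\Big)^{n-1}\Big(\frac{63}{64}\Big)^{2(n-3)}=\frac{256}{9}\Big(\frac{1323}{256}\Big)^{n-3}<5.168^n,
\]
where the last step uses $1323/256<5.168$ and $256/9<5^3$.
\end{proof}

\section{Further bounds and open problems}\label{sec:further}

Rib\'o, Rote and Schulz~\cite{rrs} showed that the combinatorial type of a 3d polytope with $n$ vertices has a realization with integer coordinates bounded, up to polynomial factors, by $T(n)^2$, $T_4(n)^3$ or $T_5(n)^5$, according to whether its smallest face is a triangle, a quadrilateral or a pentagon (see also~\cite[Section~1]{bs}). By Euler's formula one of these cases occurs. Since $5.168^2<26.8$, $3.375^3<38.5$ and $2.688^5<140.4$, Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
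Every 3d polytope with $n$ vertices is combinatorially equivalent to a polytope with integer coordinates of size
\begin{enumerate}
\item $O(140.4^n)$ in general,
\item $O(38.5^n)$ if some face is a quadrilateral,
\item $O(26.8^n)$ if some face is a triangle.
\end{enumerate}
\end{corollary}

We do not expect the bases in Theorem~\ref{thm:main} to be optimal. For the restricted problems we did not use any cycle of $B$. For triangulations Lemma~\ref{lem:dual} loses only a constant factor, so the growth rate of $T(n)$ is determined by the largest possible value of $\det(I-B)$. Longer cycles, such as those that surround an edge of $G$, can be added in Lemma~\ref{lem:cycles}. We leave open whether the true growth rate is the one of the triangular grid, which provides the lower bound of Rib\'o and Rote.

\end{document}
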